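\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\BG}{\operatorname{BG}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title{Resolving sets of biaffine planes and symplectic quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{metric dimension, resolving set, biaffine plane, generalized quadrangle, blocking set, Cayley--Bacharach property}
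\subjclass[2020]{05C12, 51E12, 51E15, 51E21, 14G15}

\begin{document}

\maketitle

\begin{abstract}
The metric dimension of the incidence graph of a finite projective or affine plane is known exactly. For the Desarguesian biaffine plane of order $q$, the known bounds for general $q$ are $8q/3-7$ and $3q-6$, and for the symplectic quadrangle $W(q)$ they are $6q-27$ and $8q$. We show that the metric dimension of the biaffine plane is $3q-8$, $3q-7$ or $3q-6$ for every prime power $q\geq 27$. We also show that the metric dimension of $W(q)$ is $6q+O(1)$ when $q$ is even. When $q$ is odd the answer is different: it lies between $6.001q-O(1)$ and $7q+2$.
\end{abstract}

\section{Introduction}

In what follows, $q$ denotes a power of a prime $p$, and $\AG(n,q)$ and $\PG(n,q)$ denote the affine and projective spaces of dimension $n$ over the field $\F_q$. All implied constants are absolute, and $o(1)$ refers to $q\to\infty$.

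A set $S$ of vertices of a connected graph \emph{distinguishes} two vertices if some element of $S$ is at different distances from them. It is a \emph{resolving set} if it distinguishes every two vertices. The smallest size of a resolving set is the \emph{metric dimension} of the graph, a parameter introduced by Slater \cite{S75} and by Harary and Melter \cite{HM76}. For a point-line geometry $\Pi$, we write $\mu(\Pi)$ for the metric dimension of its incidence graph. We study the following two geometries.

\begin{definition}
The \emph{Desarguesian biaffine plane} $\BG(2,q)$ consists of the points of $\AG(2,q)$ and the non-vertical lines $Y=mX+t$, where $m,t\in\F_q$. The \emph{symplectic quadrangle} $W(q)$ consists of the points of $\PG(3,q)$ and the lines that are totally isotropic for a non-degenerate alternating form.
\end{definition}

Both incidence graphs are distance-regular of diameter $4$. The metric dimension of distance-regular graphs has been studied at length, in part because it bounds the base size of the automorphism group; see the survey of Bailey and Cameron \cite{BC11}, and \cite{B18} for incidence graphs. H\'eger and Tak\'ats \cite{HT12} proved that every projective plane of order $q\geq23$ has metric dimension $4q-4$. Bartoli, H\'eger, Kiss and Tak\'ats \cite{BHKT18} deduced the value $3q-4$ for affine planes and went on to biaffine planes and generalized quadrangles, where they obtained the following bounds.

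\begin{theorem}[{\cite[Sections 3 and 4]{BHKT18}}]\label{thm:known}
The following statements hold.
\begin{enumerate}
\item If $q\geq4$, then $\mu(\BG(2,q))\leq 3q-6$.
\item If $q\geq7$, then $\mu(\BG(2,q))\geq 8q/3-7$. If $q$ is a prime with $q\geq17$, or if $p\geq400$, then $\mu(\BG(2,q))>3q-9\sqrt q$.
\item For every $q$, we have $6q-27\leq\mu(W(q))\leq 8q$.
\end{enumerate}
\end{theorem}

They asked whether $3q-6$ is sharp, noting that it may be so in the Desarguesian case; Bailey's computations \cite{B15} confirm this for $q=4$ and $q=5$. The error term $9\sqrt q$ and the condition on $p$ in Theorem~\ref{thm:known}(2) both come from the stability theorems for blocking sets of Sz\H{o}nyi and Weiner \cite{SW12,SW14}. For $q=2^h$, for instance, the leading constant was only known to lie between $8/3$ and $3$. For $W(q)$ the leading constant was not known for any infinite family of $q$. The related problem for dual polar graphs, which include the graph on the lines of $W(q)$, was recently solved up to a constant factor by Vazquez \cite{V26}.

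Our first result determines $\mu(\BG(2,q))$ to within $2$ in every characteristic.

\begin{theorem}\label{thm:biaffine}
Let $q\geq27$ be a prime power. Then
$$
3q-8\leq\mu(\BG(2,q))\leq 3q-6.
$$
Moreover, a resolving set of $\BG(2,q)$ that contains at most $4q/3-4$ points, or at most $4q/3-4$ lines, has at least $3q-6$ elements.
\end{theorem}

The second statement is best possible, since the resolving sets of size $3q-6$ in \cite{BHKT18} can be chosen to contain only $q-1$ points. The proof keeps the counting scheme of \cite{BHKT18} but uses no earlier stability theorem. We view the lines missed by the points of a resolving set as points of the dual plane, and show that a curve of least degree through them is a union of at most four lines.

Our second result determines $\mu(W(q))$ up to an additive constant in characteristic $2$.

\begin{theorem}\label{thm:even}
If $q$ is even, then $6q-27\leq\mu(W(q))\leq 6q+2$.
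\end{theorem}

Our third result shows that the parity of $q$ affects the leading term.

\begin{theorem}\label{thm:odd}
If $q$ is odd, then $6.001q-O(1)\leq\mu(W(q))\leq 7q+2$.
\end{theorem}

Thus the general lower bound $6q-27$ is asymptotically sharp for $W(q)$ exactly when $q$ is even. Two questions remain open. We do not decide which of the three values in Theorem~\ref{thm:biaffine} occurs, and we do not determine the leading constant in Theorem~\ref{thm:odd}.

\textbf{Structure of the paper.}
Section~\ref{sec:prelim} collects the facts we need on the two geometries and on plane curves. Theorem~\ref{thm:biaffine} is proved in Section~\ref{sec:biaffine}. Section~\ref{sec:construction} contains the constructions for $W(q)$ and the proof of Theorem~\ref{thm:even}. The proof of Theorem~\ref{thm:odd} is completed in Section~\ref{sec:lower}. The remaining problems are stated in Section~\ref{sec:problems}.

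\section{Preliminaries}\label{sec:prelim}

We always write a set of vertices of an incidence graph as $S=\cP\cup\cL$, where $\cP$ consists of points and $\cL$ of lines. A line is \emph{skew} to a point set if it contains none of its points. Since incidence graphs are bipartite, a non-empty set $S$ distinguishes every point from every line.

\subsection{Resolving sets of biaffine planes}
We embed $\BG(2,q)$ in $\PG(2,q)$. Let $\ell_\infty$ be the line at infinity and let $(\infty)$ be the common point of the vertical lines. The other $q$ points of $\ell_\infty$ are called \emph{directions}. Two distinct lines of $\BG(2,q)$ are at distance $4$ if they have the same direction and at distance $2$ otherwise. A point and a line are at distance $1$ or $3$.

Given $S=\cP\cup\cL$, put $a=|\cP|$ and $b=|\cL|$. Let $u$ be the number of directions that lie on no line of $\cL$, and let $c$ be the number of vertical lines skew to $\cP$. Exchanging each point $(x,y)$ with the line $Y=xX-y$ is an automorphism of the incidence graph, and it exchanges $(a,u)$ with $(b,c)$. The next lemma is essentially contained in \cite[Section 3]{BHKT18}.

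\begin{lemma}\label{lem:basic}
Let $S$ be a resolving set of $\BG(2,q)$. Then the following statements hold.
\begin{enumerate}
\item In each direction, at most one line is skew to $\cP$ and does not belong to $\cL$.
\item We have $a\geq 2q-\dfrac{2q+2}{u+1}$ and $b\geq 2q-\dfrac{2q+2}{c+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two such lines would be at distance $3$ from every point of $\cP$, and at equal distances from every line of $\cL$.

(2) Consider the $uq$ lines whose directions lie on no line of $\cL$. They are all at distance $2$ from every line of $\cL$, so they meet $\cP$ in distinct subsets. Hence at most one of them is skew to $\cP$, and at most $a$ of them contain exactly one point of $\cP$. Counting their incidences with $\cP$ gives $au\geq 2uq-2-a$. This is the first inequality, and the second is its dual.
\end{proof}

\subsection{Generalized quadrangles}
We refer to \cite{PT09} for background. A generalized quadrangle of order $q$ has $(q+1)(q^2+1)$ points and as many lines, with $q+1$ points on each line and $q+1$ lines through each point. If a point $x$ is not on a line $\ell$, then exactly one point of $\ell$ is collinear with $x$; we call it the \emph{projection} of $x$ on $\ell$. In particular, there are no triangles.

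We write $x^\perp$ for the set of points collinear with $x$, including $x$ itself. The $q(q+1)$ points of $x^\perp\setminus\{x\}$ are the \emph{neighbours} of $x$. Two non-collinear points have $q+1$ common neighbours. In the incidence graph, two distinct points are at distance $2$ or $4$ according as they are collinear or not, and a point and a line are at distance $1$ or $3$.

The dual of $W(q)$ is the quadrangle $Q(4,q)$, formed by the points and lines of a non-singular quadric in $\PG(4,q)$. If $q$ is even, then $W(q)$ is isomorphic to its dual \cite[3.2.1]{PT09}. A \emph{triad} is a triple of pairwise non-collinear points, and a \emph{centre} of a triad is a common neighbour of its three points. The following fact is well known.

\begin{lemma}\label{lem:triad}
If $q$ is odd, then every triad of $Q(4,q)$ has either no centre or exactly two centres.
\end{lemma}

\begin{proof}
Let $B$ be the bilinear form of the quadric. The Gram determinant of a triad $y_1,y_2,y_3$ is $2B(y_1,y_2)B(y_1,y_3)B(y_2,y_3)\neq0$. So the triad spans a non-degenerate plane, whose polar line is also non-degenerate. Such a line meets the quadric in $0$ or $2$ points, and these are the centres.
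\end{proof}

Given $S=\cP\cup\cL$, let $N(x)$ be the set of neighbours of $x$ in $\cP$. We call a point \emph{plain} if it is not in $\cP$ and lies on no line of $\cL$. The distances from a plain point $x$ to the elements of $S$ are determined by $N(x)$.

\begin{lemma}\label{lem:three}
Let $S$ be a resolving set of a generalized quadrangle of order $q$, with $|S|\leq8q$. Then all but $O(q^2)$ points $x$ are plain and satisfy $|N(x)|\geq3$. Moreover, $|\cP|\geq3q-O(1)$ and $|\cL|\geq3q-O(1)$.
\end{lemma}

\begin{proof}
There are $O(q^2)$ points that are not plain. Distinct plain points have distinct sets $N(x)$, and $\cP$ has $O(q^2)$ subsets of size at most $2$. This proves the first statement. It follows that $|\cP|\,q(q+1)=\sum_x|N(x)|\geq3q^3-O(q^2)$. The bound on $|\cL|$ is dual.
\end{proof}

\subsection{Points on plane curves}
We use two standard facts about curves that may be singular.

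\begin{lemma}\label{lem:interpolation}
Let $\Gamma$ be a reduced irreducible projective plane curve of degree $e$ over an algebraically closed field, and let $s$ be an integer. Let $Y$ be a set of points of $\Gamma$ with $|Y|<e(s-e+3)$. Then for each $z\in Y$ there is a form of degree $s$ that vanishes on $Y\setminus\{z\}$ but not at $z$.
\end{lemma}

\begin{proof}
Let $\mathcal I\subset\cO_\Gamma$ be the ideal sheaf of $Y$. The dualizing sheaf of $\Gamma$ is $\cO_\Gamma(e-3)$. If $H^1(\Gamma,\mathcal I(s))\neq0$, then Serre duality \cite[Section III.7]{H77} gives a non-zero map $\mathcal I(s)\to\cO_\Gamma(e-3)$. Both sheaves are torsion-free of rank one, so the map is injective and its cokernel has finite support. Comparing Euler characteristics gives $es-|Y|\leq e(e-3)$, contrary to the hypothesis. Hence $H^1(\Gamma,\mathcal I(s))=0$, and sections of $\cO_\Gamma(s)$ take arbitrary prescribed values on $Y$. Every such section is the restriction of a form of degree $s$.
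\end{proof}

\begin{lemma}[{\cite{AP96}}]\label{lem:weil}
An absolutely irreducible projective plane curve of degree $e$ defined over $\F_q$ has at most $q+1+(e-1)(e-2)\sqrt q$ points over $\F_q$.
\end{lemma}

\section{The metric dimension of Desarguesian biaffine planes}\label{sec:biaffine}

\subsection{Skew lines of a small point set}
In this subsection, $X$ is a set of $a$ points of $\PG(2,q)$, and $Z$ is the set of lines skew to $X$. We assume that $Z\neq\emptyset$, and we regard $Z$ as a point set in the dual plane. Let $d$ be the least degree of a non-zero form over $\overline{\F}_q$ that vanishes on $Z$. The points of $Z$ impose linear conditions over $\F_q$, so we can choose such a form $G$ of degree $d$ with coefficients in $\F_q$. By minimality, $G$ has no repeated factor over $\overline{\F}_q$.

\begin{lemma}\label{lem:component}
Let $\Gamma$ be an absolutely irreducible component of the curve $G=0$, and let $e$ be its degree. Then $\Gamma$ is defined over $\F_q$, and it contains at least $e(2q+1-a-d)$ points of $Z$ that lie on no other component. In particular,
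\begin{equation}\label{eq:size}
|Z|\geq d(2q+1-a-d).
\end{equation}
\end{lemma}

\begin{proof}
Let $G'$ be the product of the other irreducible factors of $G$, and let $Y$ be the set of points of $Z$ at which $G'$ does not vanish. Then $Y\subset\Gamma$, and $Y\neq\emptyset$ by the minimality of $d$. Fix $z\in Y$. The image of $\Gamma$ under the Frobenius map is a component of $G=0$ through the rational point $z$, so it equals $\Gamma$. Thus $\Gamma$ is defined over $\F_q$.

Put $s=2q-2-a-d+e$, and suppose that $|Y|<e(2q+1-a-d)=e(s-e+3)$. By Lemma~\ref{lem:interpolation}, some form $H$ of degree $s$ vanishes on $Y\setminus\{z\}$ but not at $z$. Each point of $X$ defines a linear form on the dual plane. The product $F$ of these $a$ linear forms is non-zero at a rational point of the dual plane exactly when that point belongs to $Z$.

Hence $\Phi=FG'H$ is a form of degree $2q-2$ that vanishes at all rational points of the dual plane except $z$. Since its degree is a multiple of $q-1$, it takes the same value at all $q-1$ vectors representing $z$. Therefore
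$$
\sum_{v\in\F_q^3}\Phi(v)=(q-1)\Phi(z)\neq0.
$$
On the other hand, every monomial of degree less than $3(q-1)$ has sum zero over $\F_q^3$, a contradiction. Summing the bound on $|Y|$ over all components gives \eqref{eq:size}.
\end{proof}

\begin{remark}
The last step is the argument behind the theorem of Jamison \cite{J77} and Brouwer and Schrijver \cite{BS78}. It says that $Z$ has the Cayley--Bacharach property in degree $2q-2-a$. That small sets with this property lie on curves of low degree is a known principle in algebraic geometry; see Ellia and Peskine \cite{EP90} and Lopez and Pirola \cite{LP95}. When all components are lines, Lemma~\ref{lem:component} gives the bound of Blokhuis and Brouwer \cite{BB86} on the tangents of a blocking set. The idea of excluding non-linear components by counting rational points, which we use next, appears in Sz\H{o}nyi's work on directions \cite{Sz96}.
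\end{remark}

\begin{proposition}\label{prop:pencil}
Let $q\geq27$ and $D\in\{3,4\}$. Suppose that
$$
a\leq\frac{3q-9}{2}\qquad\text{and}\qquad |Z|<(D+1)(2q-a-D).
$$
Then every line skew to $X$ contains a point that lies on at least $2q+1-a-D$ lines skew to $X$.
\end{proposition}

\begin{proof}
Put $w=2q-a-D$, so that $w\geq(q+1)/2\geq14$. The space of ternary forms of degree $w$ has dimension $\binom{w+2}{2}\geq5w>|Z|$, and thus $d\leq w$. The concave function $f(t)=t(2q+1-a-t)$ takes the value $(D+1)w$ at both $t=D+1$ and $t=w$. By \eqref{eq:size}, we have $f(d)\leq|Z|<(D+1)w$. It follows that $d\leq D$.

By Lemma~\ref{lem:component}, a component of degree $e$ is defined over $\F_q$ and has at least $e(2q+1-a-d)\geq e(q+3)/2$ rational points. For $e=2,3,4$, the amount by which $e(q+3)/2$ exceeds the bound of Lemma~\ref{lem:weil} is, respectively,
$$
2,\qquad \frac{(\sqrt q-2)^2+3}{2},\qquad (\sqrt q-1)(\sqrt q-5).
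$$
These numbers are positive for $q>25$. So every component is a rational line of the dual plane, that is, a pencil of lines of $\PG(2,q)$. These pencils cover $Z$, and by Lemma~\ref{lem:component} each contains at least $2q+1-a-D$ members of $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:biaffine}}

\begin{proof}[Proof of Theorem~\ref{thm:biaffine}]
The upper bound is Theorem~\ref{thm:known}(1). Suppose that a resolving set $S=\cP\cup\cL$ violates one of the two lower bounds. By duality, we may assume that $a\leq b$. If $a+b\leq3q-9$, put $D=4$. Otherwise we have $a+b\leq3q-7$ and $a\leq4q/3-4$, and we put $D=3$. In both cases $a\leq(3q-9)/2$, and
\begin{equation}\label{eq:assume}
a+b\leq3q-1-2D,\qquad Da\leq(D-1)(2q-6).
\end{equation}
If $u\geq D-1$, then Lemma~\ref{lem:basic}(2) gives $Da\geq 2(D-1)q-2$, contrary to \eqref{eq:assume}. Hence
\begin{equation}\label{eq:u}
u\leq D-2.
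\end{equation}

Next we claim that
\begin{equation}\label{eq:c}
Da+c<(D-1)(2q-D).
\end{equation}
The right-hand side is $6q-12$ for $D=4$ and $4q-6$ for $D=3$. If $c\leq5$, then \eqref{eq:assume} bounds the left-hand side by $6q-13$ and $4q-7$, respectively. If $6\leq c\leq q$, then \eqref{eq:assume} and Lemma~\ref{lem:basic}(2) give
$$
Da+c\leq D(q-1-2D)+\frac{2D(q+1)}{c+1}+c.
$$
This bound is convex in $c$, so it suffices to evaluate it at $c=6$ and $c=q$. For $D=4$ the two values are $4q-30+8(q+1)/7$ and $5q-28$. For $D=3$ they are $3q-15+6(q+1)/7$ and $4q-15$. In each case \eqref{eq:c} holds.

Let $Z$ be the set of lines of $\PG(2,q)$ skew to $\cP$. It consists of $\ell_\infty$, of $c$ vertical lines, of at most $b$ lines of $\cL$ and, by Lemma~\ref{lem:basic}(1), of at most $q$ further lines. From \eqref{eq:assume} and \eqref{eq:c} we obtain
$$
|Z|\leq1+c+b+q\leq4q-2D-a+c<(D+1)(2q-a-D).
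$$
We can therefore apply Proposition~\ref{prop:pencil} with $X=\cP$ to the skew line $\ell_\infty$. It gives a point $Q\in\ell_\infty$ that lies on at least
$$
w=2q-a-D\geq\frac{q+1}{2}
$$
skew lines other than $\ell_\infty$. We finish as in \cite[Section 3.2]{BHKT18}, by considering two cases.

\textbf{Case 1:} $Q=(\infty)$. Then $w\leq c\leq q$, so $a\geq q-D$. Since $c+1\geq(q+3)/2$, Lemma~\ref{lem:basic}(2) gives $b>2q-4$. Thus $a+b\geq3q-3-D$, which contradicts \eqref{eq:assume} because $D\geq3$.

\textbf{Case 2:} $Q$ is a direction. By Lemma~\ref{lem:basic}(1), at least $w-1\geq1$ lines of $\cL$ have direction $Q$. By \eqref{eq:u}, at least $q-1-u\geq q+1-D$ other directions lie on lines of $\cL$. Hence
$$
b\geq(2q-a-D-1)+(q+1-D)=3q-a-2D,
$$
which again contradicts \eqref{eq:assume}.
\end{proof}

\section{Construction of resolving sets in $W(q)$}\label{sec:construction}

The constructions save elements by letting the points and the lines of $S$ help each other. The points on three lines distinguish most points of $W(q)$. The exceptional points are then distinguished with the help of two pencils, which are needed for the lines in any case.

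Fix three distinct lines $\ell_1,\ell_2,\ell_3$ of $W(q)$ such that $\ell_1$ and $\ell_3$ meet $\ell_2$ in distinct points $A$ and $B$, respectively. Fix also a point $C\in\ell_3\setminus\{B\}$.

\begin{lemma}\label{lem:points}
Suppose that $S$ contains all points on $\ell_1$, $\ell_2$ and $\ell_3$, and all lines through $A$ and $B$. Then $S$ distinguishes any two points of $W(q)$.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be points that have the same distances to all elements of $S$.

Suppose first that $x\notin A^\perp\cup B^\perp$. The plane $x^\perp$ of $\PG(3,q)$ meets each $\ell_i$ in a single point $x_i\notin\{A,B\}$. The points $x_1$ and $x_2$ are distinct and lie in the plane $A^\perp$. This plane meets $\ell_3$ only in $B$, so it does not contain $x_3$. Hence $x_1,x_2,x_3$ span $x^\perp$. They also lie in $x'^\perp$, and so $x'=x$.

By symmetry, we may now assume that $x\in A^\perp$. If $x\in\ell_2$, then $x\in S$ and $x'=x$. Otherwise the line $m=Ax$ belongs to $S$, so $x'\in m$. The line $m$ is disjoint from $\ell_3$, since the only point of $\ell_3$ collinear with $A$ is $B\notin m$. Let $x_3$ be the projection of $x$ on $\ell_3$. Then $x_3\in S$, so $x'$ is also collinear with $x_3$. Both $x$ and $x'$ are therefore the projection of $x_3$ on $m$.
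\end{proof}

Let $S_0$ consist of all points on $\ell_1,\ell_2,\ell_3$ and all lines through $A,B,C$. The lines $\ell_1$ and $\ell_3$ are disjoint, and the points $A$ and $C$ are not collinear. Hence $S_0$ has $3q+1$ points and $3q+1$ lines.

\subsection{Even $q$}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The lower bound is in Theorem~\ref{thm:known}(3). By Lemma~\ref{lem:points}, the set $S_0$ distinguishes any two points. Since $q$ is even, the dual of Lemma~\ref{lem:points} also holds in $W(q)$. It states that any two lines are distinguished by a set that contains all lines through $A$, $B$ and $C$, and all points on $AB=\ell_2$ and $BC=\ell_3$. So $S_0$ is a resolving set of size $6q+2$.
\end{proof}

\subsection{Odd $q$}

\begin{proposition}\label{prop:7q}
If $q$ is odd, then $\mu(W(q))\leq7q+2$.
\end{proposition}

\begin{proof}
Choose a point $E\in\ell_2\setminus\{A,B\}$, and let $S$ be obtained from $S_0$ by adding the $q$ lines through $E$ other than $\ell_2$. Then $|S|=7q+2$, and $S$ distinguishes any two points by Lemma~\ref{lem:points}. Let $n,n'\notin S$ be lines that have the same distances to all elements of $S$. We show that $n=n'$.

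Suppose that $n$ meets $\ell_2$ in a point $P$. Then $P\in S$, so $P\in n'$. As $n\notin S$, we have $P\neq B$, and so $P$ is not collinear with $C$. Let $m\in S$ be the line through $C$ that meets $n$. Then $n'$ also meets $m$. Only one line through $P$ meets $m$, so $n=n'$.

Now suppose that $n$, and hence also $n'$, is disjoint from $\ell_2$. Write vectors of $\F_q^4$ as pairs $(v,w)$ with $v,w\in\F_q^2$. Choose coordinates so that the alternating form is $v\cdot w'-w\cdot v'$ and $\ell_2$ is given by $v=0$. Then
$$
n=\{(v,Mv):v\in\F_q^2\},\qquad n'=\{(v,M'v):v\in\F_q^2\},
$$
where $M$ and $M'$ are symmetric $2\times2$ matrices.

Let $(0,w)$ represent one of the points $A,B,E$, and choose $z\neq0$ with $z\cdot w=0$. The projections of this point on $n$ and $n'$ are $(z,Mz)$ and $(z,M'z)$. The line spanned by $(0,w)$ and $(z,Mz)$ belongs to $S$ and meets $n$, so it also meets $n'$, necessarily in $(z,M'z)$. Hence $(M-M')z$ is a multiple of $w$, and $z^{T}(M-M')z=0$.

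The points $A,B,E$ give three pairwise non-proportional vectors $z$. A binary quadratic form with three such zeros is identically zero. Since $q$ is odd, we conclude that $M=M'$.
\end{proof}

\section{A lower bound for $W(q)$ when $q$ is odd}\label{sec:lower}

The incidence graphs of $W(q)$ and $Q(4,q)$ are isomorphic, and it is more convenient to work in the latter. In this section $q$ is odd, and $S=\cP\cup\cL$ is a resolving set of $Q(4,q)$ with $|S|\leq8q$. We first show that $\cP$ cannot be concentrated on three lines. We then show that it must be so concentrated if its size is close to $3q$.

\subsection{Points outside three lines}

\begin{proposition}\label{prop:outside}
Let $L_1,L_2,L_3$ be distinct lines of $Q(4,q)$, and let $R=\cP\setminus(L_1\cup L_2\cup L_3)$. Then $|R|\geq q/2-O(1)$.
\end{proposition}

\begin{proof}
\textbf{Case 1:} the three lines have a common point $P$. Call a neighbour of $P$ \emph{special} if it belongs to $\cP$, or lies on a line of $\cL$ not through $P$, or is collinear with a point of $\cP\setminus P^\perp$. Two non-special neighbours of $P$ on the same line through $P$ are not distinguished by $S$. So at least $(q+1)(q-1)$ neighbours of $P$ are special.

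A line not through $P$ contains one neighbour of $P$, and a point outside $P^\perp$ is collinear with $q+1$ of them. Hence
$$
(q+1)(q-1)\leq|S|+(q+1)\,|\cP\setminus P^\perp|.
$$
Since $\cP\setminus P^\perp\subset R$, we get $|R|\geq q-9$.

\textbf{Case 2:} the three lines have no common point. For a point $x$ on none of them, let $y_i$ be the projection of $x$ on $L_i$. If $y_i=y_j$ with $i\neq j$, then $x$ is a neighbour of the point $L_i\cap L_j$. If $y_i$ and $y_j$ are distinct and collinear, then $x$ lies on the line $y_iy_j$, and for given $i,j$ there are at most $q+1$ such lines. Thus, for all but $O(q^2)$ points $x$, the points $y_1,y_2,y_3$ form a triad. By Lemma~\ref{lem:triad}, this triad has exactly one centre $x'\neq x$.

We claim that only $O(q^2)$ triads in $L_1\times L_2\times L_3$ have a centre on $L_1\cup L_2\cup L_3$. There are $O(q)$ points on exactly one of the three lines. Such a centre determines two points of the triad by projection, which leaves at most $q+1$ triads. There are at most three points on exactly two of the lines. Such a centre determines one point of the triad, which leaves at most $(q+1)^2$ triads. This proves the claim.

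It follows that all but $O(q^2)$ points split into disjoint pairs $\{x,x'\}$, where $x$ and $x'$ lie on none of the three lines and have the same three projections. If both are plain and neither has a neighbour in $R$, then $N(x)=\cP\cap\{y_1,y_2,y_3\}=N(x')$, which is impossible. By Lemma~\ref{lem:three}, at least $q^3/2-O(q^2)$ points therefore have a neighbour in $R$. Hence $|R|\,q(q+1)\geq q^3/2-O(q^2)$.
\end{proof}

\subsection{Resolving sets with about $3q$ points}
Put $\gamma=0.001$ and $\alpha=3+\gamma$.

\begin{proposition}\label{prop:inside}
Suppose that $|\cP|=\lfloor\alpha q\rfloor$ and that $q$ is sufficiently large. Then there are three lines whose union contains at least $2.53q-3$ points of $\cP$.
\end{proposition}

\begin{proof}
Call a line \emph{long} if it contains at least $q^{3/4}$ points of $\cP$, and \emph{short} otherwise. Let $L_1,\dots,L_k$ be the long lines. Two lines share at most one point, so $\lceil5q^{1/4}\rceil$ long lines would contain at least $5q-O(q^{1/2})$ points of $\cP$. Hence $k=O(q^{1/4})$. Put
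$$
\rho_i=\frac{|L_i\cap\cP|}{q+1}\in[0,1],\qquad\sigma=\sum_{i=1}^k\rho_i^2.
$$
Since $\sum_i|L_i\cap\cP|\leq|\cP|+\binom k2$, we have $\sum_i\rho_i\leq\alpha+o(1)$.

Let $T$ be the number of ordered pairs of distinct points of $\cP$ on a common short line. We claim that $T=o(q^2)$. For $y\in\cP$, let $d_y$ be the number of such pairs with first entry $y$. Neighbours of $y$ on different lines through $y$ are not collinear. So if $d_y\geq6q^{3/4}$, then $y$ is a centre of at least
$$
d_y(d_y-q^{3/4})(d_y-2q^{3/4})\geq d_y^3/2
$$
ordered triads in $\cP$. By Lemma~\ref{lem:triad}, the sum of $d_y^3$ over these points $y$ is $O(q^3)$, and so the sum of $d_y$ over them is $O(q^{3/2})$. The other points contribute $O(q^{7/4})$ to $T$. This proves the claim.

Let $\Omega$ be the set of points on no long line, so that $|\Omega|=q^3+O(q^2)$. For $x\in\Omega$, let $m(x)$ be the number of lines through $x$ that contain a point of $N(x)$. We have $m(x)=|N(x)|$ unless $x$ lies on a short line containing two points of $\cP$, and at most $(q+1)T$ points do so. By Lemma~\ref{lem:three}, it follows that
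\begin{equation}\label{eq:atleast3}
m(x)\geq3\quad\text{for all but $o(q^3)$ points $x\in\Omega$.}
\end{equation}

We now estimate three moments of $m$. Counting neighbours, and then counting triads with Lemma~\ref{lem:triad}, we get
\begin{equation}\label{eq:first}
\sum_{x\in\Omega}m(x)\leq(\alpha+o(1))q^3,\qquad
\sum_{x\in\Omega}m(x)(m(x)-1)(m(x)-2)\leq2\alpha^3q^3.
\end{equation}

For the second moment, let $p(x)$ be the number of ordered pairs of non-collinear points in $N(x)$. Since $T=o(q^2)$, the set $\cP$ contains $(\alpha^2-\sigma+o(1))q^2$ ordered pairs of non-collinear points. Each pair has $q+1$ common neighbours, and at most one of these lies on any given line. So each pair has $q+O(k)$ common neighbours in $\Omega$, and
$$
\sum_{x\in\Omega}p(x)=(\alpha^2-\sigma+o(1))q^3.
$$

To compare $p(x)$ with $m(x)(m(x)-1)$, mark one point of $N(x)$ on each of the $m(x)$ lines. The difference counts the ordered non-collinear pairs in $N(x)$ that have an unmarked entry. It is therefore at most twice the number of triples $(y,y',z)$ in $N(x)$ such that $y$ and $y'$ are distinct points of a line through $x$ and $z$ is off that line. The line $yy'$ is short, and $x$ is the projection of $z$ on it. So the total number of these triples, over all $x\in\Omega$, is at most $T|\cP|=o(q^3)$. Hence
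\begin{equation}\label{eq:second}
\sum_{x\in\Omega}m(x)(m(x)-1)=(\alpha^2-\sigma+o(1))q^3.
\end{equation}

Put $g(x)=\max\{m(x)-3,0\}$. From \eqref{eq:atleast3} and \eqref{eq:first} we obtain
$$
\sum_{x\in\Omega}g(x)\leq(\gamma+o(1))q^3,\qquad\sum_{x\in\Omega}g(x)^3\leq2\alpha^3q^3.
$$
Since $m(m-1)\leq g^2+5g+6$ and $\alpha^2-5\gamma-6=\alpha+\gamma^2$, equation \eqref{eq:second} gives
$$
\sum_{x\in\Omega}g(x)^2\geq(\alpha-\sigma-o(1))q^3.
$$
By the Cauchy--Schwarz inequality, $(\sum g^2)^2\leq(\sum g)(\sum g^3)$. Therefore
$$
\alpha-\sigma\leq\sqrt{2\gamma\alpha^3}+o(1),\qquad\text{where }\sqrt{2\gamma\alpha^3}<0.233.
$$

For large $q$, it follows that $2.76<\sigma\leq\sum_i\rho_i<3.01$ and
$$
\sum_i\min\{\rho_i,1-\rho_i\}\leq2\sum_i\rho_i(1-\rho_i)\leq2(\alpha-\sigma)+o(1)<0.47.
$$
The number of indices $i$ with $\rho_i>1/2$ differs from $\sum_i\rho_i$ by less than $0.47$, so it is exactly $3$. The corresponding three values $\rho_i$ have sum greater than $2.53$. The union of these three lines thus contains at least $2.53q-3$ points of $\cP$.
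\end{proof}

\subsection{Proof of Theorem~\ref{thm:odd}}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The upper bound is Proposition~\ref{prop:7q}. For the lower bound, we may assume that $q$ is large. Let $S=\cP\cup\cL$ be a smallest resolving set of $Q(4,q)$, so that $|S|\leq7q+2$. By Lemma~\ref{lem:three}, both $\cP$ and $\cL$ have at least $3q-O(1)$ elements. It therefore suffices to show that $|\cP|>\alpha q$.

Suppose not. Add points to $\cP$ until $|\cP|=\lfloor\alpha q\rfloor$. The new set is still resolving and has at most $8q$ elements. By Proposition~\ref{prop:inside}, there are three lines that contain all but at most $0.471q+3$ points of $\cP$. For large $q$, this contradicts Proposition~\ref{prop:outside}.
\end{proof}

\section{Further problems}\label{sec:problems}

By Theorem~\ref{thm:biaffine}, if $q\geq27$, then a resolving set of $\BG(2,q)$ with fewer than $3q-6$ elements must contain more than $4q/3-4$ points and more than $4q/3-4$ lines. This is what remains of the question in \cite{BHKT18}.

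\begin{problem}
For large $q$, does $\BG(2,q)$ have a resolving set with $3q-7$ elements?
\end{problem}

We have not tried to optimize the constant $6.001$ in Theorem~\ref{thm:odd}. The moment argument in Proposition~\ref{prop:inside} loses its force well before $|\cP|$ reaches $4q$, so closing the gap seems to need another idea.

\begin{problem}
Is it true that $\mu(W(q))=(7+o(1))q$ as $q\to\infty$ through odd prime powers?
\end{problem}

\end{document}
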